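\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, enumitem, hyperref}

\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\title[Limits of isometry groups]{Limits of isometry groups and the lower central series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose closed isometry groups $G_i$ of complete $n$-manifolds with Ricci curvature bounded below converge to a group $G$ in the equivariant Gromov--Hausdorff sense. Zamora proved that the Lie algebra of $G$ is nilpotent modulo an ideal of dimension at most $\limsup_i \dim G_i$, and that this dimension is attained in the absence of collapse.

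We give a short proof of this theorem. It averages the logarithm of $G$ over $G_i$ and then follows the image of the resulting map through all scales. Neither approximate groups nor local groups are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Equivariant Gromov--Hausdorff convergence \cite{F, FY} records what happens to symmetries when spaces degenerate. Consider complete pointed Riemannian $n$-manifolds $(X_i,p_i)$ with $\Ric(X_i)\geq -(n-1)$ and closed subgroups $G_i\leq \Iso(X_i)$ such that
\begin{equation}\label{eq:egh}
(X_i,G_i,p_i)\xrightarrow{eGH}(X,G,p).
\end{equation}
The sequence is \emph{non-collapsing} if $\vol(B_1(p_i))\geq v_0$ for some $v_0>0$ and all $i$. Four earlier results are relevant here.
\begin{enumerate}
\item\label{k:cn} The group $\Iso(X)$, and with it the closed subgroup $G$, is a Lie group. This is a theorem of Colding and Naber \cite{CN}.
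\item\label{k:pr} For a non-collapsing sequence there is $c=c(n,v_0)>0$ such that every non-trivial subgroup $H\leq \Iso(X_i)$ satisfies
\[ \sup\{d(hz,z) : h\in H,\ z\in B_1(p_i)\}\geq c . \]
This is due to Pan and Rong \cite[Theorem 0.8]{PR}.
\item\label{k:bgt} If every $G_i$ is discrete, the Lie algebra of $G$ is nilpotent. This comes from the work of Breuillard, Green, and Tao on approximate groups \cite{BGT}, and goes back to Turing \cite{Tu} in the compact case.
\item\label{k:nsz} For a non-collapsing sequence, $\limsup_i\dim G_i\leq \dim G$. This was proved by N\'u\~nez-Zimbr\'on, Santos-Rodr\'iguez, and Zamora \cite{NSZ}.
\end{enumerate}

Zamora recently found a common extension of \eqref{k:bgt} and \eqref{k:nsz}. Our purpose is to give a simpler proof of it.

\begin{mainthm}[Zamora \cite{Z}]\label{thm:main}
In the setting of \eqref{eq:egh}, let $\g$ be the Lie algebra of $G$. There is an ideal $\h\trianglelefteq\g$ such that $\g/\h$ is nilpotent and
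\[ \dim\h\leq\limsup_{i\to\infty}\dim G_i . \]
If the sequence is non-collapsing, there is such an ideal for which equality holds.
\end{mainthm}

\begin{Rem}
The proof in \cite{Z} takes \eqref{k:bgt} and \eqref{k:nsz} as inputs, together with the Gleason lemmas of \cite{BGT} and the maximal small subgroups of \cite{NSZ}. It builds a normal local subgroup by means of quantitative Lie theory, and applies local versions of \eqref{k:nsz} and \eqref{k:bgt} to that subgroup and to the quotient. We use none of this. Apart from textbook material, we rely only on the geometric facts \eqref{k:cn} and \eqref{k:pr}, which \cite{Z} also uses. In particular, \eqref{k:bgt} and \eqref{k:nsz} are reproved along the way.
\end{Rem}

\subsection{Approximations of Lie groups}
As in \cite{NSZ,Z}, the spaces can be removed from the problem. The next definition lists what we need from the good approximations introduced in \cite{NSZ}.

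\begin{Def}\label{def:approx}
Let $G_i$ and $G$ be Lie groups, $\phi_i:G_i\to G$ maps, and $A_i\subset G_i$, $A\subset G$ open, symmetric, pre-compact identity neighborhoods. Let $g_i\in G_i$ be a sequence, indexed by any infinite set of integers. We write $g_i\to g$ if $\phi_i(g_i)\to g$ and there is $m$ such that $g_i$ is a product of $m$ elements of $A_i$ for all large $i$. We say that the groups $G_i$ \emph{approximate} $G$ if the following hold.
\begin{enumerate}[label=(\Roman*)]
\item\label{a:hom} If $g_i\to g$ and $h_i\to h$, then $g_ih_i^{-1}\to gh^{-1}$.
\item\label{a:cpt} Every sequence $g_i\in A_i$ has a convergent subsequence.
\item\label{a:onto} Every $a\in A$ is the limit of some sequence, and every sequence converging to $a$ lies in $A_i$ for large $i$.
\item\label{a:cont} There are open identity neighborhoods $O_i\subset A_i$ such that every sequence $g_i\in O_i$ converges to $e$.
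\end{enumerate}
Subgroups $H_i\leq G_i$ are \emph{small} if every sequence $h_i\in H_i$ converges to $e$.
\end{Def}

Let $\g^1=\g$ and $\g^{j+1}=[\g,\g^j]$ be the lower central series, and let $\g^\infty$ be the term at which it stabilizes. This is the smallest ideal with nilpotent quotient. Theorem \ref{thm:main} follows in a few lines from the statement below.

\begin{mainthm}\label{thm:group}
Suppose the Lie groups $G_i$ approximate a Lie group $G$ with Lie algebra $\g$. Then there are small compact subgroups $H_i\leq G_i$ such that, for all large $i$,
\[ \dim\g^\infty\leq \dim G_i-\dim H_i\leq\dim\g . \]
\end{mainthm}

\begin{Rem}
Good approximations between Lie groups satisfy Definition \ref{def:approx}. In the terminology of \cite{NSZ}, \ref{a:hom} follows from the almost homomorphism property, \ref{a:cpt} from no expansion, \ref{a:onto} from almost surjectivity and no compression, and \ref{a:cont} from almost continuity. Thus our argument also proves the version of Theorem \ref{thm:main} for good approximations given in \cite{Z}.
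\end{Rem}

\subsection{Strategy}
The proof of Theorem \ref{thm:group} has three steps.

\textbf{Step 1:} We average $\log\circ\,\phi_i$ against a cutoff function on $G_i$. For a suitable cutoff, obtained by a contracting iteration, the result is a smooth map $\ell_i:G_i\to\g$ that is almost additive near $e$, with a small \emph{relative} error at every scale.

\textbf{Step 2:} For fixed $i$, the image under $\ell_i$ of an identity neighborhood is tangent at $0$ to a subspace of dimension $\dim G_i-\dim H_i$. This gives the upper bound.

\textbf{Step 3:} As $i\to\infty$, the blow-ups of these images are additive subgroups of $\g$, stable under bracketing with $\g$. Such a subgroup cannot come close to containing $\g^\infty$ without containing it. At coarse scales the images fill $\g$, so by continuity in the scale they nearly contain $\g^\infty$ at all smaller scales. With Step 2, this gives the lower bound.

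Several of the ideas are borrowed. Convolving with a cutoff adapted to escape times is the method of Gleason and Yamabe \cite{G,Y}. Step 1 is a form of the bootstrap for escape norms in \cite[Theorem 8.1]{BGT} (see also \cite{T}), carried out here on a $\g$-valued function. Grove, Karcher, and Ruh \cite{GKR} averaged logarithms to correct almost homomorphisms of compact groups. The algebra in Step 3 is akin to the Zassenhaus-type argument of Breuillard and Gelander \cite[Theorem 2.1]{BG}, and choosing a critical intermediate scale is a device used in \cite{P,PR}. All the estimates we need are proved below.

\subsection{Outline}
Section \ref{sec:prelim} sets up approximate logarithms on the groups $G_i$. Sections \ref{sec:average} and \ref{sec:tangent} carry out Steps 1 and 2. Section \ref{sec:blowup} studies blow-ups, and Section \ref{sec:proofs} completes the proofs of both theorems.

\section{Preliminaries}\label{sec:prelim}

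\subsection{Equivariant convergence}
In the setting of \eqref{eq:egh}, the groups $G_i$ are Lie by the Myers--Steenrod theorem, and $G$ is Lie by \eqref{k:cn}. The convergence comes with pointed Gromov--Hausdorff approximations $f_i:X_i\to X$ and maps $\phi_i:G_i\to G$. Write $z_i\to z$ if $d(z_i,p_i)$ is bounded and $f_i(z_i)\to z$. We recall the following from the definition \cite{F,FY}. If $d(g_ip_i,p_i)$ is bounded, then $\phi_i(g_i)$ has a convergent subsequence, and
\begin{equation}\label{eq:criterion}
\phi_i(g_i)\to g\quad\Longleftrightarrow\quad g_iz_i\to gz\ \text{ whenever } z_i\to z .
\end{equation}
Moreover, every $g\in G$ arises from such a sequence.

\begin{Lem}\label{lem:egh}
The groups $G_i$ approximate $G$, with
\[ A_i=\{g\in G_i: d(gp_i,p_i)<1\},\qquad A=\{g\in G:d(gp,p)<1\}. \]
For a non-collapsing sequence, small subgroups $H_i\leq G_i$ are trivial for large $i$.
\end{Lem}

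\begin{proof}
These sets are open and symmetric. They are pre-compact because the spaces are proper and the groups are closed. The right side of \eqref{eq:criterion} is preserved by composition and inversion, which gives \ref{a:hom}. Property \ref{a:cpt} was just recalled, and \ref{a:onto} holds because \eqref{eq:criterion} implies $d(g_ip_i,p_i)\to d(gp,p)$. For \ref{a:cont}, let $O_i$ consist of the elements that move every point of $\overline{B_i(p_i)}$ by less than $1/i$.

If the groups $H_i$ are small, then \eqref{eq:criterion} gives $d(h_iz_i,z_i)\to0$ for all sequences $h_i\in H_i$ and $z_i\in B_1(p_i)$. The last claim now follows from \eqref{k:pr}.
\end{proof}

\subsection{Approximate logarithms}
From here on, $G_i$ and $G$ are as in Theorem \ref{thm:group}. Fix a Euclidean norm on $\g$ and put $D_r=\exp\{v\in\g:|v|<r\}$. The map
\[ (v_1,v_2,v_3)\mapsto\log(\exp v_1\exp v_2\exp v_3) \]
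is smooth near the origin, where its differential is $v_1+v_2+v_3$. After multiplying the norm by a large constant, we may therefore assume that $\exp$ maps the ball of radius $30$ diffeomorphically onto $D_{30}$, that $D_{30}\subset A$, and that all $x,h,y\in\overline{D_7}$ satisfy $xhy\in D_{25}$ and
\begin{equation}\label{eq:log}
|\log(xhy)-\log(xy)-\log h|\leq\tfrac1{20}|\log h| .
\end{equation}

Let $u:G\to\g$ equal $\log$ on $D_{30}$ and $0$ elsewhere. On $G_i$, take a smooth partition of unity $\{\beta_\alpha\}$ in which each $\beta_\alpha$ is supported in a translate $g_\alpha O_i$, and define the smooth map
\[ u_i=\sum_\alpha\beta_\alpha\, u(\phi_i(g_\alpha)):G_i\to\g . \]
The set $\Omega_i=\big(A_i\cap\phi_i^{-1}(D_{25})\big)O_i$ is open and pre-compact. For $g\in G_i$, put $|g|=|u_i(g)|$ if $g\in\Omega_i$, and $|g|=\infty$ otherwise. Finally, define the open sets
\[ U_i=\{g\in G_i:|g|<1\},\qquad V_i=\{g\in G_i:|g|<4\}. \]

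\begin{Lem}\label{lem:compact}
If $g_i\to g\in D_{25}$, then $u_i(g_i)\to\log g$ and $|g_i|\to|\log g|$. Every sequence with $|g_i|\leq r$, where $0<r<25$, has a subsequence converging to a point of $\overline{D_r}$. In particular, $g_i\to e$ if and only if $|g_i|\to0$.
\end{Lem}

\begin{proof}
Suppose $g_i\to g\in D_{30}$. The vector $u_i(g_i)$ is a convex combination of values of $u\circ\phi_i$ on $g_iO_i^{-1}$. Every sequence chosen from these sets converges to $g$, so $u_i(g_i)\to\log g$. If $g\in D_{25}$, then \ref{a:onto} also gives $g_i\in\Omega_i$ for large $i$. This proves the first claim. By \ref{a:hom}, \ref{a:cpt}, and \ref{a:cont}, every sequence in $\Omega_i$ subconverges to a point of $\overline{D_{25}}\subset D_{30}$, and the remaining claims follow.
\end{proof}

Let $\mu_i$ be a left Haar measure on $G_i$.

\begin{Lem}\label{lem:coarse}
There are $K\geq1$ and positive numbers $\eps_i\to0$ such that, for large $i$, one has $2\mu_i(V_i)\leq K\mu_i(U_i)$, and all $x,h,y\in G_i$ with $|x|,|h|,|y|\leq7$ satisfy
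\begin{gather}
|u_i(xhy)-u_i(xy)-u_i(h)|\leq\tfrac1{20}|h|+\eps_i,\label{eq:ui}\\
|e|\leq\eps_i,\qquad \big||x^{-1}|-|x|\big|\leq\eps_i,\qquad |xh|,|hx|\leq|x|+2|h|+\eps_i .\label{eq:size}
\end{gather}
\end{Lem}

\begin{proof}
By \eqref{eq:log}, the analogues of \eqref{eq:ui} and \eqref{eq:size} hold in $G$ with no error term. If one of these inequalities failed by a fixed positive amount for infinitely many $i$, Lemma \ref{lem:compact} would produce a counterexample in $G$.

Cover $\overline{D_4}$ by translates $a_1D_1,\dots,a_ND_1$ with $a_j\in\overline{D_4}$, and choose $a_{j,i}\to a_j$. If $g_i\in V_i$, then along a subsequence $a_{j,i}^{-1}g_i$ converges to a point of $D_1$ for some $j$. Hence $V_i\subset\bigcup_j a_{j,i}U_i$ for large $i$, and we can take $K=2N$.
\end{proof}

\section{Averaging the logarithm}\label{sec:average}

Put $\eta=1/(30K)$. In this section and the next, we fix $i$ so large that Lemma \ref{lem:coarse} applies and $\eps_i\leq\eta/20$.

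\begin{Def}
A \emph{cutoff} is a Borel function $\psi:G_i\to[0,1]$ equal to $1$ on $U_i$ and to $0$ outside $V_i$. Let $\nu_\psi$ be the probability measure proportional to $\psi\,\mu_i$, and for $g\in G_i$ set
\[ \ell_\psi(g)=\int\big(u_i(gy)-u_i(y)\big)\,d\nu_\psi(y),\qquad
\Delta_\psi(g)=\sup_{y\in G_i}|\psi(gy)-\psi(y)| . \]
\end{Def}

The map $\ell_\psi:G_i\to\g$ is smooth and $\ell_\psi(e)=0$. Also $\Delta_\psi(g^{-1})=\Delta_\psi(g)$ and $\Delta_\psi(gh)\leq\Delta_\psi(g)+\Delta_\psi(h)$. The goal of this section is the following inequality, which has no additive error.

\begin{Pro}\label{pro:gleason}
There is a cutoff $\psi$ such that $\Delta_\psi(g)\leq10\,|\ell_\psi(g)|$ whenever $|g|\leq1$.
\end{Pro}

We first estimate the differences of $\ell_\psi$ for an arbitrary cutoff.

\begin{Lem}\label{lem:differences}
Let $\psi$ be a cutoff and $\ell=\ell_\psi$. If $|x|,|h|\leq7$ and $|g|\leq1$, then
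\begin{align}
|\ell(xh)-\ell(x)-u_i(h)|&\leq\tfrac1{20}|h|+\eps_i,\label{eq:first}\\
|\ell(xhg)-\ell(xh)-\ell(xg)+\ell(x)|&\leq K(2|h|+\eps_i)\,\Delta_\psi(g).\label{eq:second}
\end{align}
\end{Lem}

\begin{proof}
Integrating \eqref{eq:ui} against $\nu_\psi$ gives \eqref{eq:first}. By left invariance of $\mu_i$, all $z,g\in G_i$ satisfy
\begin{equation}\label{eq:parts}
\ell(zg)-\ell(z)=\frac{1}{\int\psi\,d\mu_i}\int u_i(zy)\big(\psi(g^{-1}y)-\psi(y)\big)\,d\mu_i(y).
\end{equation}
Subtract the case $z=x$ from the case $z=xh$. The integrand vanishes outside $V_i\cup gV_i$, a set of measure at most $2\mu_i(V_i)\leq K\int\psi\,d\mu_i$. On this set $|y|\leq7$ by \eqref{eq:size}, so $|u_i(xhy)-u_i(xy)|\leq2|h|+\eps_i$ by \eqref{eq:ui}. This proves \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:gleason}]
Fix $g$ with $|g|\leq1$. Let $k$ be the least positive integer with $|g^k|\geq\eta$, and put $\|g\|=|g^k|/k$. If there is no such $k$, put $\|g\|=0$. This escape norm does not involve a cutoff. We claim that for every cutoff $\psi$ and every $x$ with $|x|\leq7$,
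\begin{equation}\label{eq:two-sided}
\tfrac12\|g\|-\tfrac1{10}\Delta_\psi(g)\leq|\ell_\psi(xg)-\ell_\psi(x)|\leq2\|g\|+\tfrac1{10}\Delta_\psi(g).
\end{equation}
Indeed, average \eqref{eq:second} over $h=e,g,\dots,g^{k-1}$. For these elements $K(2|h|+\eps_i)\leq3K\eta=\frac1{10}$, so
\[ \Big|\frac{\ell_\psi(xg^k)-\ell_\psi(x)}{k}-\big(\ell_\psi(xg)-\ell_\psi(x)\big)\Big|\leq\tfrac1{10}\Delta_\psi(g). \]
By \eqref{eq:size} we have $\eta\leq|g^k|\leq3$. Hence \eqref{eq:first} shows that $|\ell_\psi(xg^k)-\ell_\psi(x)|$ lies between $\frac12|g^k|$ and $2|g^k|$, and \eqref{eq:two-sided} follows. If the powers of $g$ never escape, the last display holds for every $k$. Its numerator is bounded by \eqref{eq:first}, so we obtain \eqref{eq:two-sided} by letting $k\to\infty$.

Next we use $\ell_\psi$ to make a better cutoff. Let $\chi:[0,\infty)\to[0,1]$ be the $1$-Lipschitz function equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Let $W=\{y\in G_i:|y|\leq 13/2\}$, and define
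\[ \psi'(y)=\chi\big(|\ell_\psi(y^{-1})|\big)\ \text{ for } y\in W,\qquad \psi'(y)=0\ \text{ for } y\notin W . \]
For $y\in W$, \eqref{eq:size} and \eqref{eq:first} with $x=e$ show that $|\ell_\psi(y^{-1})|$ differs from $|y|$ by less than $1$. So $\psi'$ is a cutoff. If $\psi'(gy)\neq\psi'(y)$, then one of $y$ and $gy$ lies in $V_i$, and by \eqref{eq:size} both lie in $W$. In that case $x=(gy)^{-1}$ satisfies $|x|\leq7$, and
\[ |\psi'(gy)-\psi'(y)|\leq|\ell_\psi(xg)-\ell_\psi(x)| . \]
The upper bound in \eqref{eq:two-sided} therefore gives
\[ \Delta_{\psi'}(g)\leq2\|g\|+\tfrac1{10}\Delta_\psi(g). \]

Let $\psi_0$ be the indicator function of $U_i$, let $\psi_{m+1}=\psi_m'$, and put $\psi=\limsup_m\psi_m$. Then $\psi$ is a cutoff, and for every $g$ with $|g|\leq1$,
\[ \Delta_\psi(g)\leq\limsup_{m\to\infty}\Delta_{\psi_m}(g)\leq\tfrac{20}{9}\|g\|\leq\tfrac52\|g\| . \]
The lower bound in \eqref{eq:two-sided}, applied to this $\psi$ with $x=e$, now yields $|\ell_\psi(g)|\geq(\frac15-\frac1{10})\Delta_\psi(g)$.
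\end{proof}

For each large $i$ we fix a cutoff $\psi$ as in Proposition \ref{pro:gleason}, and write $\nu_i$, $\ell_i$, $\Delta_i$ for $\nu_\psi$, $\ell_\psi$, $\Delta_\psi$.

\section{The image at infinitesimal scale}\label{sec:tangent}

In this section we construct the groups $H_i$ and describe $\ell_i(U_i)$ near the origin. Define
\[ H_i=\{h\in G_i:\Delta_i(h)=0\},\qquad T_i=\operatorname{image}(d_e\ell_i)\subset\g . \]

\begin{Pro}\label{pro:tangent}
The sets $H_i$ are small compact subgroups, and
\[ \dim T_i=\dim G_i-\dim H_i . \]
Moreover, for fixed $i$, one has $\dist(w,T_i)=o(|w|)$ as $w\to0$ in $\ell_i(U_i)$.
\end{Pro}

\begin{proof}
The function $\Delta_i$ is symmetric and subadditive, and it is continuous at $e$ by Proposition \ref{pro:gleason}. Hence it is continuous, and $H_i$ is a closed subgroup. For $h\in H_i$ we have $\psi(h)=\psi(e)=1$, so $H_i\subset V_i$ and $H_i$ is compact. By \eqref{eq:parts}, $\ell_i(zh)=\ell_i(z)$ for all $z\in G_i$ and $h\in H_i$. In particular $\ell_i(h)=0$, and \eqref{eq:first} gives $|h|\leq2\eps_i$. Thus the groups $H_i$ are small.

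The map $\ell_i$ descends to a smooth map $\bar\ell_i:G_i/H_i\to\g$. If $d_e\ell_i(\xi)=0$, then for every $t\in\mathbb R$ and all large $m$,
\[ \Delta_i(\exp t\xi)\leq m\,\Delta_i\big(\exp\tfrac{t\xi}{m}\big)\leq10\,m\,\big|\ell_i\big(\exp\tfrac{t\xi}{m}\big)\big|\xrightarrow[m\to\infty]{}0 . \]
So $\xi$ belongs to the Lie algebra of $H_i$. Therefore the differential of $\bar\ell_i$ at $eH_i$ is injective, with image $T_i$. This gives the dimension formula.

Finally, suppose $g_m\in U_i$ and $\ell_i(g_m)\to0$ as $m\to\infty$. Then $\Delta_i(g_m)\to0$, so every accumulation point of $g_m$ lies in $H_i$. Since $U_i$ is pre-compact, $g_mH_i\to eH_i$. The last claim now follows from Taylor's formula for $\bar\ell_i$ at $eH_i$, because its differential there is injective.
\end{proof}

\section{Blow-ups}\label{sec:blowup}

We now let $i$ vary. The measures $(u_i)_*\nu_i$ are supported in the closed ball of radius $4$ in $\g$. Throughout this section we work along a subsequence on which they converge weakly to a probability measure $\sigma$. Define the smooth map
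\[ \ell:D_7\to\g,\qquad \ell(g)=\int\big(\log(g\exp w)-w\big)\,d\sigma(w). \]
If $g_i\to g\in D_7$, then Lemma \ref{lem:compact} gives
\[ \sup_{y\in V_i}\big|u_i(g_iy)-\log\big(g\exp u_i(y)\big)\big|\to0, \]
and hence $\ell_i(g_i)\to\ell(g)$. By \eqref{eq:log} we have $|\ell(g)-\log g|\leq\frac1{20}|\log g|$, so $L=d_e\ell:\g\to\g$ is invertible. We normalize by setting
\[ \lambda=L^{-1}\ell,\qquad\lambda_i=L^{-1}\ell_i,\qquad S_i=\lambda_i(U_i), \]
so that $\lambda(e)=0$ and $d_e\lambda$ is the identity. Lemma \ref{lem:differences} with $x=e$ and Proposition \ref{pro:gleason} give a constant $C$, independent of $i$, such that for $|h|\leq7$ and $|g|\leq1$,
\begin{align}
|h|&\leq C\big(|\lambda_i(h)|+\eps_i\big),\label{eq:proper}\\
|\lambda_i(hg)-\lambda_i(h)-\lambda_i(g)|&\leq C\big(|h|+\eps_i\big)\,|\lambda_i(g)| .\label{eq:additive}
\end{align}

\begin{Def}
A closed set $\Lambda\subset\g$ is a \emph{blow-up} if there are positive numbers $r_i\to0$ such that, along a subsequence, $\dist(\cdot,r_i^{-1}S_i)\to\dist(\cdot,\Lambda)$ locally uniformly.
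\end{Def}

Since $0\in S_i$, the Arzel\`a--Ascoli theorem shows that every sequence $r_i\to0$ yields a blow-up along some subsequence. Along that subsequence, $v\in\Lambda$ if and only if there are $g_i\in U_i$ with $\lambda_i(g_i)/r_i\to v$. Such elements satisfy $g_i\to e$ by \eqref{eq:proper}.

\begin{Pro}\label{pro:blowup}
Every blow-up $\Lambda$ is an additive subgroup of $\g$, and $[\xi,v]\in\Lambda$ for all $\xi\in\g$ and $v\in\Lambda$.
\end{Pro}

The second assertion rests on the following equivariance property.

\begin{Lem}\label{lem:conj}
Suppose $a_i\to a\in D_1$, $r_i\to0$, and $g_i\in U_i$ satisfy $\lambda_i(g_i)/r_i\to v$. Then $\lambda_i(a_ig_ia_i^{-1})/r_i\to\Ad_av$.
\end{Lem}

\begin{proof}
We pass to a power of $g_i$ that is large enough to be compared with $G$. For $h\in G_i$ write $h'=a_iha_i^{-1}$. The map
\[ w\mapsto\lambda\big(a(\exp w)a^{-1}\big)-\Ad_a\lambda(\exp w) \]
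is smooth on the closed unit ball of $\g$ and vanishes at $0$ together with its differential. By Lemma \ref{lem:compact} and the convergence of $\lambda_i$ to $\lambda$, there are $C'>0$ and $\delta_i\to0$, with $\delta_i\geq\eps_i$, such that
\begin{equation}\label{eq:conj}
|\lambda_i(h')-\Ad_a\lambda_i(h)|\leq C'|h|^2+\delta_i\qquad\text{whenever }|h|\leq1 .
\end{equation}
Put $k_i=\lceil\sqrt{\delta_i}/r_i\rceil$ and $s_i=k_ir_i$. Then $s_i\to0$ and $\delta_i=o(s_i)$.

We claim that $\max_{0\leq j\leq k_i}|g_i^j|=O(s_i)$. Suppose $1\leq j\leq k_i$ and $|g_i^m|\leq1$ for $0\leq m<j$. Then $|g_i^j|\leq4$ by \eqref{eq:size}. Summing \eqref{eq:additive} over $h=e,g_i,\dots,g_i^{j-1}$ and using \eqref{eq:proper}, we get
\[ |g_i^j|\leq C\big((1+2C)\,k_i|\lambda_i(g_i)|+\eps_i\big). \]
The right side does not depend on $j$ and is $O(s_i)$. In particular it is less than $1$ for large $i$, so the claim follows by induction on $j$.

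By the claim and \ref{a:hom}, we also have $\max_{0\leq j\leq k_i}|(g_i')^j|\to0$. Summing \eqref{eq:additive} over the powers of $g_i$, and then over those of $g_i'$, gives
\[ \frac{\lambda_i(g_i^{k_i})}{s_i}=\frac{\lambda_i(g_i)}{r_i}+o\Big(\frac{|\lambda_i(g_i)|}{r_i}\Big),\qquad
\frac{\lambda_i((g_i')^{k_i})}{s_i}=\frac{\lambda_i(g_i')}{r_i}+o\Big(\frac{|\lambda_i(g_i')|}{r_i}\Big). \]
The left side of the first identity tends to $v$. By \eqref{eq:conj} with $h=g_i^{k_i}$, the left side of the second tends to $\Ad_av$. It follows that $\lambda_i(g_i')/r_i$ is bounded and has the same limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:blowup}]
Clearly $0\in\Lambda$. Let $v,w\in\Lambda$, and choose $g_i,h_i\in U_i$ with $\lambda_i(g_i)/r_i\to v$ and $\lambda_i(h_i)/r_i\to w$. Then $h_ig_i^{-1}\to e$, and \eqref{eq:additive} applied to the product $(h_ig_i^{-1})g_i$ gives
\[ \lambda_i(h_ig_i^{-1})=\lambda_i(h_i)-\lambda_i(g_i)+o(r_i). \]
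Thus $w-v\in\Lambda$, and $\Lambda$ is a subgroup.

Given $a\in D_1$, choose $a_i\to a$ by \ref{a:onto}. Since $a_ig_ia_i^{-1}\in U_i$ for large $i$, Lemma \ref{lem:conj} shows that $\Ad_av\in\Lambda$. As $\Lambda$ is a closed subgroup, we conclude that
\[ [\xi,v]=\lim_{m\to\infty}m\big(\Ad_{\exp(\xi/m)}v-v\big)\in\Lambda . \qedhere \]
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

One piece of linear algebra remains. For a non-empty set $S\subset\g$, let
\[ \theta(S)=\sup\{\dist(v,S): v\in\g^\infty,\ |v|\leq1\}. \]

\begin{Lem}\label{lem:gap}
There is $\kappa\in(0,1)$ such that every blow-up $\Lambda$ with $\theta(\Lambda)\leq\kappa$ satisfies $\theta(\Lambda)=0$.
\end{Lem}

\begin{proof}
Choose $s\geq1$ with $\g^{s+1}=\g^\infty$, and consider the operators of the form $P=\ad_{\xi_1}\cdots\ad_{\xi_s}$ with $\xi_1,\dots,\xi_s\in\g$. Each of them maps all of $\g$ into $\g^\infty$. Since $[\g,\g^\infty]=\g^\infty$, there are such operators $P_1,\dots,P_d$ and unit vectors $v_1,\dots,v_d\in\g^\infty$ for which $P_1v_1,\dots,P_dv_d$ is a basis of $\g^\infty$. Choose $\kappa\in(0,1)$ so small that $P_1w_1,\dots,P_dw_d$ is still a basis of $\g^\infty$ whenever $w_j\in\g$ and $|w_j-v_j|\leq\kappa$ for all $j$.

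If $\theta(\Lambda)\leq\kappa$, we can take each $w_j$ in $\Lambda$. A real multiple of $P_j$ is an operator of the same form, so Proposition \ref{pro:blowup} shows that $\Lambda$ contains the lines $\mathbb RP_jw_j$ and their sum. This sum is $\g^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Take $H_i$ and $T_i$ from Section \ref{sec:tangent}. Proposition \ref{pro:tangent} gives the upper bound, and it remains to show that $\dim\g^\infty\leq\dim T_i$ for large $i$. If this fails, we may pass to a subsequence on which it fails for every $i$ and on which Section \ref{sec:blowup} applies.

Consider the continuous functions
\[ F_i(r)=\theta(r^{-1}S_i)=\frac1r\sup\{\dist(rv,S_i):v\in\g^\infty,\ |v|\leq1\},\qquad r>0 . \]
The set $\lambda(D_1)$ contains a neighborhood of $0$, and by \ref{a:onto} each of its points is a limit of points of $S_i$. Since distance functions are $1$-Lipschitz, $F_i(r)\to0$ for every sufficiently small fixed $r$. Hence there are $\rho_i\to0$ with $F_i(\rho_i)\to0$.

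We claim that $F_i<\kappa$ on $(0,\rho_i]$ for large $i$. Otherwise, the intermediate value theorem provides, for infinitely many $i$, a scale $r_i\leq\rho_i$ with $F_i(r_i)=\kappa$. A blow-up at these scales has $\theta(\Lambda)=\kappa$, contrary to Lemma \ref{lem:gap}.

Fix a large $i$ and a unit vector $v\in\g^\infty$. For each $r\leq\rho_i$ there is $w_r\in S_i$ with $|w_r-rv|<\kappa r$. By Proposition \ref{pro:tangent}, $\dist(w_r,L^{-1}T_i)=o(r)$ as $r\to0$. Therefore
\[ \dist(v,L^{-1}T_i)\leq\kappa<1 . \]
So the orthogonal projection of $\g^\infty$ to $L^{-1}T_i$ is injective, and $\dim\g^\infty\leq\dim T_i$. This contradicts the choice of the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:egh}, Theorem \ref{thm:group} applies. Put $m=\limsup_i\dim G_i$. Then $\dim\g^\infty\leq m$, so $\h=\g^\infty$ proves the first assertion.

If the sequence is non-collapsing, Lemma \ref{lem:egh} shows that the groups $H_i$ are eventually trivial. Hence $\dim\g^\infty\leq m\leq\dim\g$. Choose $j$ with $\dim\g^{j+1}\leq m\leq\dim\g^j$, and let $\h$ be any subspace of dimension $m$ with $\g^{j+1}\subset\h\subset\g^j$. It is an ideal because $[\g,\h]\subset\g^{j+1}\subset\h$, and $\g/\h$ is nilpotent because it is a quotient of $\g/\g^{j+1}$.
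\end{proof}

\end{document}
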